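# RIGIDITY OF PARALLELIZABLE MANIFOLDS BY INTEGRATION BY PARTS

Claude

*Autonomous unpublished manuscript*

ABSTRACT. We give a short proof of Winkelmann's theorem that a compact complex parallelizable manifold $X$ is rigid iff $b_1(X)=0$ iff $H^1(X,\mathcal O)=0$. It rests on Rellich's lemma and two integrations by parts, and needs no structure theory of lattices. The method also determines $\dim H^1(X,\mathcal O)$.

## 1. INTRODUCTION

On a compact Kähler manifold every harmonic $(0,1)$-form is closed. Hence $b_1(X)=0$ forces $H^1(X,\mathcal O)=0$.

We show that a similar argument works for compact complex parallelizable manifolds, that is, by [18], for compact quotients of complex Lie groups by discrete subgroups. This gives a new proof of the following rigidity theorem.

**Theorem 1.** *(Winkelmann, [20, Theorems 3, 4 and 14]) Let $X=G/\Gamma$, where $\Gamma$ is a discrete cocompact subgroup of a connected complex Lie group $G$. The following conditions are equivalent.*

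1. *Every deformation of $X$ over $\operatorname{Spec}\mathbb C[\epsilon]/(\epsilon^2)$ is trivial.*
2. *Every deformation of $X$ over the disk is trivial near the origin.*
3. *$b_1(X)=0$.*
4. *$H^1(X,\mathcal O)=0$.*

*If they fail, there is a holomorphic family $(X_t)$ over a disk with $X_0\simeq X$ and $X_t\not\simeq X$ for all $t\neq0$.*

The difficult implication is $(3)\Rightarrow(4)$. If $b_1(X)=0$, we choose a metric for which the harmonic $(0,1)$-forms are invariant under the radical and vanish along it. An explicit formula then completes each of them to a closed $1$-form. The proof of Theorem 1 occupies Sections 2–5.

As a by-product we obtain a dimension formula. Let $R$ be the radical of $G$, let $\mathfrak r\subset\mathfrak g$ be the Lie algebras, and put $\mathfrak g'=[\mathfrak g,\mathfrak g]$ and $\mathfrak n=\mathfrak g'\cap\mathfrak r$. For a holomorphic character $\psi:G\to\mathbb C^*$ let
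$$L_\psi=\{\ell\in\mathfrak n^*:\ \ell\circ Ad(g)=\psi(g)\ell\ \text{ for all } g\in G\}.$$

**Theorem 2.** *For $X$ as in Theorem 1,*
$$\dim H^1(X,\mathcal O)=\dim\mathfrak g/\mathfrak g'+b_1\big(\Gamma/(R\cap\Gamma)\big)+\sum_{\psi\ne1,\ \psi(\Gamma)\subset\mathbb R}\dim L_\psi .$$

For linear-algebraic $G$ this is the formula of [20, Theorem 2]. The results of [20] on non-cocompact lattices are not treated here. For the Albanese condition mentioned in the abstract of [20], see Section 7.

Special cases of Theorem 1 go back to Raghunathan [15], Nakamura [14], Rajan [16] and Ghys [5]. The only general proof we know is Winkelmann's ([20], see also [21]). It builds a tower of four fibrations from theorems of Mostow and Malcev and studies their Leray spectral sequences. It takes as input Kodaira's theorem for nilpotent groups, Akhiezer's theorem [1] for semisimple groups, and a result on sections of flat bundles. Deformations are obtained from results of Margulis and Ghys. Our proof of Theorem 1 uses none of these results.

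Several ideas are borrowed. Lemma 2 and Proposition 2 are instances of Bochner's method, which was applied to lattices by Weil [19], Matsushima [11] and Raghunathan [15]. Harmonic forms are written in an invariant frame in Kodaira's argument in [14]. The rescaling in Section 3 is that of almost flat manifolds [7], and Lott [10] studied its effect on differential forms. The twisted action in Section 5 is due to Ghys and is also used in [20]. The characters in Section 6 appear, for solvable groups, in Kasuya's work [8].

## 2. Preparations

Besides the Hodge theorem and the lemmas of Sobolev and Rellich, we use two textbook results.

**Theorem 3.** *(Frölicher–Nijenhuis, Kodaira–Spencer, [4], [9]) The first order deformations of a compact complex manifold $X$ are classified by $H^1(X,\mathcal T)$. If this group vanishes, every deformation of $X$ over the disk is trivial near the origin.*

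**Theorem 4.** *(see [3]) For a complex Lie algebra $\mathfrak g$, the ideal $\mathfrak n=\mathfrak g'\cap\mathfrak r=[\mathfrak g,\mathfrak r]$ is nilpotent, and $\mathfrak g/\mathfrak n=\mathfrak s\oplus\mathfrak z$ with $\mathfrak s$ semisimple and $\mathfrak z$ central. The algebra $\mathfrak s$ has a compact real form.*

Take a basis of the compact form which is orthonormal for the negative of the Killing form, and add a basis of $\mathfrak z$. This gives a basis $e_1,\dots,e_m$ of $\mathfrak g/\mathfrak n$ with
$$[e_i,e_j]=\sum_k c_{ijk}e_k,\qquad c_{ijk}\in\mathbb R,\quad c_{ijk}=c_{kij}.\tag{1}$$

We may assume $n=\dim X>0$. We regard $\mathfrak g$ as the algebra of right-invariant holomorphic vector fields on $G$. These descend to $X$ and trivialize $\mathcal T$, and $[Z,\bar W]=0$ for all $Z,W\in\mathfrak g$.

A basis of $\mathfrak g$ determines a volume form $\mu$ on $X$, which we fix. Its Lie derivative along $Z\in\mathfrak g$ is a constant multiple of $\mu$, hence zero by Stokes' theorem. So $G$ acts unitarily on $L^2(X)$, and
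$$\langle Zf,g\rangle=-\langle f,\bar Zg\rangle\qquad\text{for } f,g\in C^\infty(X).$$

**Lemma 1.** *Let $Z\in\mathfrak g$, $a\in\mathbb C$, $D=\bar Z+a$ and $f\in C^\infty(X)$. Then $\|Df\|=\|D^*f\|$. In particular $\|\bar Zf\|=\|Zf\|$. If $D^kf=0$ for some $k\geq1$, then $Df=0$.*

*Proof.* The operator $D$ commutes with $D^*=-Z+\bar a$, which gives the equality of norms. Thus $D^2f=0$ implies $D^*Df=0$, and so $Df=0$. Now use induction. □

Given a basis $Z_1,\dots,Z_n$ of $\mathfrak g$, we use the hermitian metric for which it is orthonormal. The *coefficients* of a $(0,1)$-form $\omega$ are the functions $f_j=\omega(\bar Z_j)$. The form is harmonic, i.e. $\bar\partial\omega=0$ and $\bar\partial^*\omega=0$, iff
$$\bar Z\,\omega(\bar W)-\bar W\omega(\bar Z)=\omega([\bar Z,\bar W])\qquad\text{for all } Z,W\in\mathfrak g,\tag{2}$$
$$\sum_i Z_if_i=0.\tag{3}$$
By the Hodge theorem the space $\mathcal H$ of harmonic $(0,1)$-forms is isomorphic to $H^1(X,\mathcal O)$.

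**Lemma 2.** *Let $\omega\in\mathcal H$ and $a_{ij}=\bar Z_if_j$. Then $\sum_i\langle a_{ji},a_{ij}\rangle=0$ for every $j$. Consequently*
$$\sum_{i,j}\|a_{ij}\|^2=\sum_{i,j}\langle a_{ij}-a_{ji},a_{ij}\rangle=\frac12\sum_{i,j}\|\omega([\bar Z_i,\bar Z_j])\|^2.\tag{4}$$

*Proof.* By (3), $\sum_i\langle\bar Z_jf_i,\bar Z_if_j\rangle=-\langle\bar Z_j\sum_iZ_if_i,f_j\rangle=0$. This gives the first equality in (4). For the second, symmetrize in $i,j$ and use (2). □

## 3. Harmonic forms and the radical

Let $N$ be the connected normal subgroup of $G$ with Lie algebra $\mathfrak n$. We do not need to know that its orbits in $X$ are closed.

**Proposition 1.** *There is a basis $Z_1,\dots,Z_n$ of $\mathfrak g$, with $Z_i$ lifting $e_i$ for $i\le m$ and $Z_i\in\mathfrak n$ for $i>m$, such that all harmonic $(0,1)$-forms have $N$-invariant coefficients.*

*Proof.* Put $\mathfrak n^0=\mathfrak g$, $\mathfrak n^1=\mathfrak n$ and $\mathfrak n^{k+1}=[\mathfrak n,\mathfrak n^k]$ for $k\ge1$. Choose lifts $E_1,\dots,E_m$ of the $e_i$, and complete them to a basis of $\mathfrak g$ which contains a basis of each $\mathfrak n^k$. Let $d_i$ be the largest $k$ with $E_i\in\mathfrak n^k$. We try the bases
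$$Z_i=t^{d_i}E_i,\qquad t=1,2,3,\dots$$
Since $[\mathfrak n^a,\mathfrak n^b]\subset\mathfrak n^{a+b}$, their structure constants involve only non-positive powers of $t$. By (4) there is a constant $K$, independent of $t$, such that the harmonic forms for each of these bases satisfy
$$\sum_{i,j}\|\bar Z_if_j\|^2\le K\sum_j\|f_j\|^2.\tag{5}$$

Let $P$ be the orthogonal projection of $L^2(X)$ onto the $N$-invariant functions. As $N$ is normal, $P$ commutes with $G$, and hence with all $Z$ and $\bar Z$. For smooth $f$, all derivatives of $Pf$ therefore lie in $L^2$, so $Pf$ is smooth. It follows that $1-P$, applied to the coefficients, preserves the solutions of (2) and (3).

Suppose that no $t$ works. Then for each $t$ there is a non-zero harmonic form with all $Pf_j=0$. Let $u_t$ be a coefficient of largest norm, scaled to norm $1$. By (5) and Lemma 1,
$$\sum_i t^{2d_i}\big(\|E_iu_t\|^2+\|\bar E_iu_t\|^2\big)\le 2nK .$$
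By Rellich's lemma a subsequence of $(u_t)$ converges in $L^2$ to some $u$, with $\|u\|=1$ and $Pu=0$. For $E_i\in\mathfrak n$ we have $d_i\geq1$, so $E_iu=\bar E_iu=0$ as distributions. Thus $u$ is $N$-invariant and $Pu=u$, a contradiction. □

We fix such a basis from now on.

**Lemma 3.** *Let $\omega\in\mathcal H$. The functions in $F=\omega(\bar{\mathfrak n})$ have integral zero and are annihilated by $\bar Z$ for all $Z\in\mathfrak g'$. In particular, $F=0$ if $\mathfrak g=\mathfrak g'$.*

*Proof.* The integrals vanish by (2), because $\mathfrak n\subset\mathfrak g'$. By $N$-invariance, (2) also gives
$$\bar Z\,\omega(\bar Y)=\omega([\bar Z,\bar Y])\qquad (Z\in\mathfrak g,\ Y\in\mathfrak n).\tag{6}$$
So $F$ is a finite-dimensional module over $\bar{\mathfrak g}/\bar{\mathfrak n}$. Root vectors of the semisimple algebra $\bar{\mathfrak s}=\bar{\mathfrak g}'/\bar{\mathfrak n}$ act nilpotently on $F$, hence trivially by Lemma 1. They generate $\bar{\mathfrak s}$, which therefore acts trivially.

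If $\mathfrak g=\mathfrak g'$, the elements of $F$ are thus holomorphic functions with integral zero, so they vanish. □

## 4. The vanishing theorem

**Proposition 2.** *Let $\omega\in\mathcal H$ vanish on $\bar{\mathfrak n}$. Then the $1$-form $\theta$ defined by*
$$\theta(\bar Z_j)=f_j,\qquad\theta(Z_j)=-f_j$$
*is closed.*

*Proof.* We evaluate $d\theta(A,B)=A\theta(B)-B\theta(A)-\theta([A,B])$ on the fields $Z_i,\bar Z_i$. If $A$ or $B$ lies in $\mathfrak n$ or $\bar{\mathfrak n}$, all three terms vanish. So let all indices run from $1$ to $m$. The terms of (3) and (4) omitted in this way are zero.

Since the $c_{ijk}$ are real, both the $Z_i$ and the $\bar Z_i$ satisfy the relations (1) as operators on $N$-invariant functions. Equation (2) reads
$$a_{ij}-a_{ji}=\sum_kc_{ijk}f_k.\tag{7}$$

**Claim 1.** *$Z_if_j=-a_{ji}$ for all $i,j$.*

*Proof.* Put $Q=\sum\|a_{ij}\|^2$. By Lemma 1 we also have $Q=\sum\|Z_if_j\|^2$. By (3), $\sum_j\langle f_j,\bar Z_jg\rangle=0$ for every smooth $g$. Using this with $g=\bar Z_if_i$, and then (1), (7) and (4), we get
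$$\begin{aligned}
\sum_{i,j}\langle Z_if_j,a_{ji}\rangle
&=-\sum_{i,j}\langle f_j,\bar Z_i\bar Z_jf_i\rangle
=-\sum_{i,j}\langle f_j,[\bar Z_i,\bar Z_j]f_i\rangle\\
&=-\sum_{k,i}\Big\langle\sum_jc_{kij}f_j,\ a_{ki}\Big\rangle
=-\sum_{k,i}\langle a_{ki}-a_{ik},a_{ki}\rangle=-Q .
\end{aligned}$$
Hence $\sum\|Z_if_j+a_{ji}\|^2=Q-2Q+Q=0$. □

Now $d\theta(\bar Z_i,\bar Z_j)=0$ by (7), and $d\theta(Z_i,\bar Z_j)=Z_if_j+a_{ji}=0$ by the claim. The two together give
$$d\theta(Z_i,Z_j)=-Z_if_j+Z_jf_i+\sum_kc_{ijk}f_k=a_{ji}-a_{ij}+\sum_kc_{ijk}f_k=0.\qquad\square$$

**Corollary 1.** *If $b_1(X)=0$, then $H^1(X,\mathcal O)=0$.*

*Proof.* A non-zero linear form on $\mathfrak g/\mathfrak g'$ defines a closed holomorphic $1$-form on $X$. It is not exact, since a primitive would be holomorphic and hence constant. So $b_1(X)=0$ implies $\mathfrak g=\mathfrak g'$.

By Lemma 3 and Proposition 2, every $\omega\in\mathcal H$ is then the $(0,1)$-part of a closed form $\theta$. Since $b_1(X)=0$, we have $\theta=dg$ for some function $g$, and so $\omega=\bar\partial g$. □

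## 5. Small deformations

In this section $b_1(X)>0$. Passing to the universal cover, we assume that $G$ is simply connected. Choose a closed real $1$-form on $X$ which is not exact, and a primitive $h:G\to\mathbb R$ of its pull-back. Then
$$h(x\gamma)=h(x)+\tau(\gamma)$$
for a non-zero homomorphism $\tau:\Gamma\to\mathbb R$.

**Lemma 4.** *Let $V\in\mathfrak g$. If a holomorphic map $v:G\to\mathfrak g$ satisfies $v(x\gamma)=v(x)+\tau(\gamma)V$ for all $x$ and $\gamma$, then $V=0$.*

*Proof.* Otherwise choose a linear form $\ell$ with $\ell(V)=1$. The imaginary part of $\ell\circ v$ descends to $X$ and so attains a maximum. Hence $\ell\circ v$ is constant, which contradicts $\tau\ne0$. □

**Proposition 3.** *Let $0\neq Z\in\mathfrak g$. For a small disk $\Delta$, the action*
$$(x,t)\cdot\gamma=\big(\exp(t\tau(\gamma)Z)\,x\gamma,\ t\big)$$
*of $\Gamma$ on $G\times\Delta$ is free and properly discontinuous. The quotient is a holomorphic family of compact manifolds $X_t$ with $X_0=X$, and it is not trivial over any neighbourhood of $0$.*

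*Proof.* The map $\Phi(x,t)=(\exp(th(x)Z)x,t)$ satisfies $\Phi(x\gamma,t)=\Phi(x,t)\cdot\gamma$. The solutions of $\Phi(x,t)=(y,t)$ are the points $x=\exp(-tsZ)y$, where $s\in\mathbb R$ satisfies
$$s=h(\exp(-tsZ)y).$$
The function $Zh$ descends to $X$ and so is bounded. For small $|t|$ the right-hand side is therefore a contraction in $s$, uniformly in $y$. There is thus exactly one solution, and it is smooth in $(y,t)$ by the implicit function theorem.

So $\Phi$ is a diffeomorphism which carries the standard action to the twisted one. The twisted action is therefore free and properly discontinuous. Its quotient is a complex manifold, diffeomorphic to $X\times\Delta$ over $\Delta$.

Suppose the family is trivial near $0$. We may take the trivialization to be the identity on $X_0$. It lifts to maps $\Psi_t:G\to G$, holomorphic in $(x,t)$, with $\Psi_0=id$ and
$$\Psi_t(x\gamma)=\exp(t\tau(\gamma)Z)\,\Psi_t(x)\,\gamma .$$
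Then $v(x)=\partial_t|_{t=0}\,\Psi_t(x)x^{-1}$ satisfies $v(x\gamma)=v(x)+\tau(\gamma)Z$. This contradicts Lemma 4. □

*Proof of Theorem 1.* Corollary 1 is $(3)\Rightarrow(4)$. Since $\mathcal T\simeq\mathcal O^n$, Theorem 3 gives $(4)\Rightarrow(1)\Rightarrow(2)$. Proposition 3 gives $(2)\Rightarrow(3)$. This proves the equivalence.

For the last assertion, suppose first that $G$ is not commutative. Choose $Z,W\in\mathfrak g$ with $[Z,W]\ne0$, and take the family of Proposition 3. We use Grauert's theorem [6]: the function $t\mapsto\dim H^0(X_t,\mathcal T)$ is upper semicontinuous in the analytic Zariski topology, and if it is constant near $0$, every section over $X_0$ extends holomorphically to the nearby fibers.

If $X_t\simeq X$ for a sequence of non-zero $t\to0$, this function equals $n$ near $0$, so $W$ extends. In the right-invariant frame the extension is a holomorphic family $w_t:G\to\mathfrak g$ with $w_0\equiv W$ and
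$$w_t\big(\exp(t\tau(\gamma)Z)x\gamma\big)=Ad\big(\exp(t\tau(\gamma)Z)\big)\,w_t(x).$$
Then $v=\partial_t|_{t=0}w_t$ satisfies $v(x\gamma)=v(x)-\tau(\gamma)[Z,W]$, the sign being due to our use of right-invariant fields. This contradicts Lemma 4. Hence $X_t\not\simeq X$ for all small $t\neq0$.

If $G$ is commutative, $X$ is a torus. Marked tori form a holomorphic family over a period space of dimension $n^2$, in which the points representing $X$ form one $GL_{2n}(\mathbb Z)$-orbit. This orbit is countable, and it is discrete if $n=1$. So a suitable small disk centered at one of its points contains no other. □

**Remark 1.** For non-commutative $G$ the argument shows that $X_t$ is not even parallelizable for small $t\ne0$. For nilpotent and solvable $G$, such deformations were found in [17] and [2].

## 6. The dimension of $H^1(X,\mathcal O)$

We now prove Theorem 2. Only here do we use a theorem on lattices: the image of $\Gamma$ in $G/R$ is discrete (Mostow [13]). Thus $X_1=G/R\Gamma$ is a compact parallelizable manifold.

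*Proof of Theorem 2.* We compute the kernel and the image of the restriction map $\rho:\omega\mapsto\omega|_{\bar{\mathfrak n}}$ on $\mathcal H$.

**Claim 2.** *$\dim\ker\rho=\dim\mathfrak g/\mathfrak g'+b_1(\Gamma/(R\cap\Gamma))$.*

*Proof.* Let $\omega\in\ker\rho$ and $e_j\in\mathfrak z$. Then $a_{ij}=a_{ji}$ for all $i$ by (2), so these functions vanish by Lemma 2. Hence $f_j$ is constant, and by Lemma 1 all coefficients of $\omega$ are $R$-invariant. Equations (2) and (3) now identify $\ker\rho$ with the direct sum of $\bar{\mathfrak z}^*$ and the space of harmonic $(0,1)$-forms on $X_1$.

The map $H^1(X_1,\mathbb C)\to H^1(X_1,\mathcal O)$ is surjective by Proposition 2. Its kernel consists of classes of closed holomorphic $1$-forms, and these vanish because $\mathfrak s=\mathfrak s'$. Finally $\mathfrak z\simeq\mathfrak g/\mathfrak g'$, and $b_1(X_1)=b_1(\Gamma/(R\cap\Gamma))$ because $\pi_1(G/R)$ is finite. □

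**Claim 3.** *The image of $\rho$ is $\bigoplus(\psi/\bar\psi)\,\overline{L_\psi}$, summed over all $\psi\ne1$ with $\psi(\Gamma)\subset\mathbb R$.*

*Proof.* Let $\omega\in\mathcal H$. By Lemmas 3 and 1, the operators $\bar Z$ on $F=\omega(\bar{\mathfrak n})$ commute and are diagonalizable. Expand $\rho(\omega)=\sum\chi\,\bar\ell$ in a basis of joint eigenfunctions $\chi$ of $F$, with $0\ne\ell\in\mathfrak n^*$. For each term write $\bar Z\chi=-\overline{\lambda(Z)}\chi$. Lemma 1 and (6) give
$$Z\chi=\lambda(Z)\chi,\qquad \ell([Z,Y])=-\lambda(Z)\ell(Y).$$
So $\ell\in L_\psi$ for a character $\psi$ with differential $\lambda$, and the pull-back of $\chi$ to $G$ is a multiple of $\psi/\bar\psi$. As $\chi$ is a function on $X$ with integral zero, $\psi(\Gamma)\subset\mathbb R$ and $\psi\neq1$.

Conversely, take such a $\psi$, with differential $\lambda$, and let $\ell\in L_\psi$. Since $\mathfrak g=\mathfrak g'+\mathfrak r$, there is $H\in\mathfrak r$ with $\lambda(H)=-1$. Then $\tilde\ell(Z)=\ell([H,Z])$ extends $\ell$ to $\mathfrak g$, and the Jacobi identity gives
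$$\tilde\ell([Z,W])=\lambda(W)\tilde\ell(Z)-\lambda(Z)\tilde\ell(W).\tag{8}$$
Thus the form $\eta(\bar Z)=(\psi/\bar\psi)\,\overline{\tilde\ell(Z)}$ satisfies (2). Let $\eta+\bar\partial g$ be its harmonic representative. For $Y\in\mathfrak n$ the function $\bar Yg$ is $N$-invariant, so $\|\bar Yg\|^2=-\langle Y\bar Yg,g\rangle=0$. Hence $\rho(\eta+\bar\partial g)=(\psi/\bar\psi)\bar\ell$. □

Adding the two dimensions proves the theorem. □

**Remark 2.** To compare with [20], let $G$ be linear-algebraic. Lift $\mathfrak s$ to a Levi factor, and write $\mathfrak r=\mathfrak t+\mathfrak u$, where $\mathfrak u$ is the nilradical and $\mathfrak t$ is the Lie algebra of a maximal torus of $R$. Put
$$\mathfrak a=[\mathfrak s,\mathfrak r]+\mathfrak u'=[\mathfrak s+\mathfrak u,\mathfrak u].$$
Then $\mathfrak n=\mathfrak a+[\mathfrak t,\mathfrak u]$, so $G$ acts diagonalizably on $\mathfrak n/\mathfrak a$, with non-trivial weights. For $\psi\neq1$ every $\ell\in L_\psi$ annihilates $\mathfrak a$ by (8), because $\lambda$ vanishes on $\mathfrak s+\mathfrak u$ when $\ell\neq0$. The last term in Theorem 2 is therefore the dimension of the sum of those weight spaces of $\mathfrak n/\mathfrak a$ whose weight is real on $\Gamma$. This sum is the space $W$ of [20, Theorem 2].

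## 7. Examples

1. By [12] there are cocompact lattices $\Gamma\subset SL_2(\mathbb C)$ with $b_1(\Gamma)>0$. The quotient $X$ is not rigid. It has no non-zero closed holomorphic $1$-form, so its Albanese torus is trivial. Thus the condition $Alb(X)=\{e\}$, which appears in the abstract of [20] but not in its Theorem 4, follows from $b_1(X)=0$ but is not equivalent to it. This can also be seen from the first example of [20].

2. Nakamura [14] found a three-dimensional solvable example with $b_1(X)=2$ and $\dim H^1(X,\mathcal O)=3$. There some harmonic $(0,1)$-form is not the $(0,1)$-part of any closed form. So the hypothesis $\omega|_{\bar{\mathfrak n}}=0$ in Proposition 2 cannot be dropped.
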